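\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RG}{\mathsf{RGMIS}}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}

\title{A Short Proof That Randomized Greedy MIS Is Fast\\ at Every Node of a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Randomized Greedy MIS (RGMIS) algorithm scans the vertices of a graph in random order and keeps each vertex that has no neighbor kept earlier. Whether a given vertex is kept can be decided recursively: examine its earlier neighbors in order, and stop at the first one that is kept. Dalirrooyfard, Makarychev, Mitrovi\'c, and Ramachandran recently proved that on a tree of maximum degree $\Delta$ this recursion makes $\mathrm{poly}(\Delta)$ calls in expectation from every starting vertex. Their argument encodes and counts query paths, and gives the bound $O(\Delta^{425})$. We give a short, self-contained proof of their theorem, with the bound $1+\Delta+\frac23\Delta^2$. It is a single induction over subtrees, whose step rests on one integration by parts and the inequality $\ln z\le z-1$. An example shows that the order $\Delta^2$ is optimal.
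\end{abstract}

\section{Introduction}

A \emph{maximal independent set} (MIS) of a graph is a set of pairwise non-adjacent vertices to which no further vertex can be added. The randomized greedy algorithm (RGMIS) finds one by giving the vertices independent uniform ranks, scanning them by increasing rank, and keeping every vertex that has no neighbor already kept.

In 2008, Nguyen and Onak~\cite{NO08} used this process to answer local queries. A vertex is kept exactly when none of its lower-ranked neighbors is, so its status can be found by recursing on those neighbors. They bounded the expected number of calls by $e^{O(\Delta)}$ on graphs of maximum degree $\Delta$. They also proposed to \emph{prune} the recursion, by visiting the neighbors in increasing order of rank and stopping at the first one in the MIS (Algorithm~\ref{alg:rgmis}), and conjectured that this is much faster.

Yoshida, Yamamoto, and Ito~\cite{YYI09} confirmed the conjecture for a uniformly random starting vertex: there the expected number of recursive calls is at most $|E|/|V|$. A simpler proof appears in~\cite{DMM26}. A fixed starting vertex can be far more expensive. Kapralov, Mitrovi\'c, Norouzi-Fard, and Tardos~\cite{KMNT20} proved a lower bound of $\Omega(\Delta^2/\log\Delta)$ for the analogous matching procedure, and, as noted in~\cite{DMMR26}, their construction also applies to RGMIS on trees.

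The first polynomial upper bound for a fixed vertex of a tree was obtained by Dalirrooyfard, Makarychev, Mitrovi\'c, and Ramachandran~\cite{DMMR26}, and we know of no other proof. They split the ranks into dyadic intervals and relax query paths to candidate paths. They then encode each candidate path by a sequence of thresholds, indices, and flags, and analyze a decoding procedure while tracking which ranks it exposes. The result is a bound of $O(\Delta^{425})$. This leaves a natural question.
\begin{center}
\emph{Is there a direct argument for the polynomial bound, and what is the right exponent?}
\end{center}

\subsection{Our result}

From now on, RGMIS means the pruned recursion. Its \emph{query tree} $Q(\T,u,r)$ has one node for each call made when it is started at a vertex $u$ of $\T$ with ranks $r$. We prove the main theorem of~\cite{DMMR26}, which asserts a bound $\Delta^C$ for an absolute constant $C$, in the following explicit form.

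\begin{theorem}\label{thm:main}
Let $\Delta\ge2$ be an integer, let $\T$ be a tree of maximum degree at most $\Delta$, and let $u$ be any vertex of $\T$. For independent uniform ranks $r$,
\[
\E_r\bigl[|Q(\T,u,r)|\bigr]\;\le\;1+\Delta+\tfrac23\Delta^2\;\le\;\Delta^3 .
\]
\end{theorem}

The whole proof is in Sections~\ref{sec:induction} and~\ref{sec:inequality}, and it uses no outside result. Separately, Appendix~\ref{app:lower} removes the logarithm from the lower bound of~\cite{KMNT20}. The worst-case expected query complexity on trees is therefore $\Theta(\Delta^2)$.

\subsection{Other related work}

The recurrences from which we start are not new. Exponential arrival times and product formulas over subtrees are standard in the study of random sequential adsorption; see Dehling, Fleurke, and K\"ulske~\cite{DFK08}. Krivelevich, M\'esz\'aros, Michaeli, and Shikhelman~\cite{KMMS24} use such differential equations to compute the density of the greedy MIS. Closest to our method, Kapralov et al.~\cite{KMNT20} condition on the rank of the root to obtain an equation for the expected size of the query tree, and solve it on specific trees for their lower bound. Our contribution is a potential function that controls these equations on \emph{every} tree. Its analysis borrows a classical device from proofs of the Carleman and P\'olya--Knopp inequalities, namely inserting a weight before using the concavity of the logarithm; see the survey~\cite{JPW03}.

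On general graphs, Mitrovi\'c and Sheu~\cite{MS26} show that the \emph{depth} of the recursion is $O(\log n)$ with high probability, and Ghaffari~\cite{Gha22} gives a different local algorithm for MIS with $\mathrm{poly}(\Delta)\log n$ queries. Our proof needs the independence of sibling subtrees, and does not bound the size of the query tree on general graphs.

\subsection{Overview of our approach}

Root the tree at the starting vertex. Consider a call on a vertex $v$ of rank $t$. Let $p_v(t)$ be the probability that it returns $\YES$, and let $q_v(t)$ be its expected cost. These functions satisfy
\[
-p_v'=p_v\sum_w\theta_w\,p_w
\qquad\text{and}\qquad
q_v'=p_v\sum_w\theta_w\,q_w ,
\]
where $w$ ranges over the children of $v$. The weights $\theta_w(t)$ are \emph{the same} in both equations, and they are non-increasing in $t$ if the ranks are drawn from an exponential distribution.

This suggests bounding $q_w$ by an expression that is affine in $p_w$. When such a bound is summed over the children, the first equation replaces $\sum_w\theta_wp_w$ by $-p_v'/p_v$. The children then disappear, and only a statement about the single function $p_v$ remains. With ranks scaled to lie in $[1,\infty)$, a bound that reproduces itself in this way is
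\[
q_v(t)\;\le\;\sqrt t\,\Bigl(1+\frac12\int_1^t\sqrt x\,p_v(x)\,dx\Bigr).
\]
The right-hand side is at most $t^2$, and a typical rank is of order $\Delta$, which gives the theorem. The bound captures the effect of pruning: a subtree can be expensive only if its root is reasonably likely to return $\YES$, and so to cut off the siblings that come after it.

\subsection{Statement on AI use}

The proofs and the text of this paper were produced by an AI system. Ideas taken from earlier work are credited where they appear.

\section{Preliminaries}

Algorithm~\ref{alg:rgmis} is the procedure we analyze. Trees are finite, except in Appendix~\ref{app:lower}, where we also note that Theorem~\ref{thm:main} extends to infinite trees.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{$\RG$}{$G,v,r$}
  \For{each neighbor $w$ of $v$ with $r(w)<r(v)$, from lowest rank to highest}
    \If{$\RG(G,w,r)=\YES$} \Return $\NO$
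    \EndIf
  \EndFor
  \State \Return $\YES$
\EndProcedure
\end{algorithmic}
\caption{Pruned recursive RGMIS}
\label{alg:rgmis}
\end{algorithm}

\begin{definition}[Query tree]
$Q(G,v,r)$ is the tree of calls generated by $\RG(G,v,r)$, and $|Q(G,v,r)|$ is the number of these calls, the initial one included.
\end{definition}

\paragraph{Choice of ranks.}
The algorithm only compares ranks. Hence i.i.d.\ ranks from any continuous distribution give the same distribution of query trees, and ties have probability zero. We take $r(v)=1+\Delta Z_v$, where the $Z_v$ are independent exponential variables of mean $1$. Thus, for $t\ge1$, each rank has density
\[
f(t)=\tfrac1\Delta\,e^{-(t-1)/\Delta},
\qquad\text{and}\qquad
\Pr[r(v)\ge t]=\Delta f(t).
\]

\section{Bounding the expected size of the query tree}\label{sec:induction}

Here we prove Theorem~\ref{thm:main}, assuming one calculus inequality (Lemma~\ref{lem:calculus}), which is proved in Section~\ref{sec:inequality}.

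\paragraph{Setup and notation.}
Root $\T$ at $u$. Write $\T_v$ for the subtree rooted at $v$ and $\Gamma(v)$ for the set of children of $v$, so that $|\Gamma(v)|\le\Delta$. Ranks decrease along the recursion, so a call never invokes the vertex that called it. Hence, as also observed in~\cite{DMMR26}, a call from $v$ to a child $w$ stays inside $\T_w$ and is identical to $\RG(\T_w,w,r)$.

\subsection{Recurrences for a subtree}

\begin{definition}
For a vertex $v$ and $t\ge1$, fix $r(v)=t$, leave the other ranks random, and set
\[
p_v(t)=\Pr\bigl[\RG(\T_v,v,r)=\YES\bigr],
\qquad
q_v(t)=\E\bigl[|Q(\T_v,v,r)|\bigr].
\]
A vertex $w$ \emph{blocks at threshold $t$} if $r(w)<t$ and $\RG(\T_w,w,r)=\YES$. With all ranks random, the probability that $w$ does not block at threshold $t$ is
\[
b_w(t)=1-\int_1^t f(x)\,p_w(x)\,dx .
\]
\end{definition}

In the language of~\cite{DMMR26}, $p_v(t)$ is the probability that $v$ is promising at threshold $t$.

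\begin{lemma}[Recurrences]\label{lem:rec}
For every vertex $v$ and every $t\ge1$,
\[
p_v(t)=\prod_{w\in\Gamma(v)}b_w(t),
\qquad
q_v(t)=1+\sum_{w\in\Gamma(v)}\int_1^t f(x)\,q_w(x)\prod_{w'\in\Gamma(v)\setminus\{w\}}b_{w'}(x)\,dx .
\]
\end{lemma}

\begin{proof}
Fix $r(v)=t$. The subtrees of the children of $v$ are disjoint, so their ranks are independent. The call on $v$ returns $\YES$ exactly when no child blocks at threshold $t$, which gives the first formula. A child $w$ of rank $x<t$ is called exactly when none of its siblings blocks at threshold $x$. This event has probability $\prod_{w'\ne w}b_{w'}(x)$ and does not involve the ranks below $w$. If it occurs, $w$ therefore contributes $q_w(x)$ calls in expectation. Integrating over $x$, summing over $w$, and counting the call on $v$ itself gives the second formula.
\end{proof}

By induction from the leaves, all these functions are continuously differentiable. Moreover, $b_w(t)\ge\Pr[r(w)\ge t]=\Delta f(t)>0$. So $p_v$ is positive, and the weight
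\[
\theta_w(t)=\frac{f(t)}{b_w(t)}
\qquad\text{satisfies}\qquad
0<\theta_w(t)\le\frac1\Delta .
\]
Differentiating Lemma~\ref{lem:rec} and using $b_w'=-fp_w$, we obtain
\begin{equation}\label{eq:ode}
-\frac{p_v'}{p_v}=\sum_{w\in\Gamma(v)}\theta_w\,p_w,
\qquad
q_v'=p_v\sum_{w\in\Gamma(v)}\theta_w\,q_w,
\qquad
p_v(1)=q_v(1)=1 .
\end{equation}
Finally, each $\theta_w$ is non-increasing, because $(\ln\theta_w)'=-\frac1\Delta+\theta_wp_w\le0$.

\subsection{The potential function}

\begin{definition}[Potential]
For a continuous function $p$ on $[1,\infty)$, let
\[
\Phi_p(t)=\sqrt t\,\Bigl(1+\frac12\int_1^t\sqrt x\,p(x)\,dx\Bigr).
\]
\end{definition}

\begin{lemma}[Calculus inequality]\label{lem:calculus}
If $p\colon[1,\infty)\to(0,\infty)$ is continuously differentiable and $p(1)=1$, then for every $t\ge1$,
\[
\sqrt t\;p(t)\,\Bigl(1-\frac12\int_1^t\sqrt x\;\frac{p'(x)}{p(x)}\,dx\Bigr)\;\le\;\Phi_p'(t).
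\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Lemma~\ref{lem:calculus}]
We show by induction from the leaves that $q_v(t)\le\Phi_{p_v}(t)$ for every vertex $v$ and all $t\ge1$. Suppose this holds for all children of $v$; for a leaf there is nothing to assume, and the sums below are empty. Then
\begin{align*}
q_v'(t)
&\le\sqrt t\;p_v(t)\sum_{w\in\Gamma(v)}\theta_w(t)\Bigl(1+\frac12\int_1^t\sqrt x\,p_w(x)\,dx\Bigr)
&&\text{by \eqref{eq:ode} and induction}\\
&\le\sqrt t\;p_v(t)\,\Bigl(1+\frac12\int_1^t\sqrt x\sum_{w\in\Gamma(v)}\theta_w(x)\,p_w(x)\,dx\Bigr)
&&\text{as $\textstyle\sum_w\theta_w(t)\le1$, $\theta_w(t)\le\theta_w(x)$}\\
&=\sqrt t\;p_v(t)\,\Bigl(1-\frac12\int_1^t\sqrt x\;\frac{p_v'(x)}{p_v(x)}\,dx\Bigr)
&&\text{by \eqref{eq:ode}}\\
&\le\Phi_{p_v}'(t)
&&\text{by Lemma~\ref{lem:calculus}.}
\end{align*}
Since $q_v(1)=1=\Phi_{p_v}(1)$, integrating completes the induction.

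At the root, $p_u\le1$ and $2\sqrt t\le t+1$ give
\[
q_u(t)\le\sqrt t\,\Bigl(1+\frac{t^{3/2}-1}{3}\Bigr)=\frac{t^2+2\sqrt t}{3}\le\frac{t^2+t+1}{3}.
\]
Substitute $t=r(u)=1+\Delta Z_u$, and recall that $\E[Z_u]=1$ and $\E[Z_u^2]=2$. We get
\[
\E_r\bigl[|Q(\T,u,r)|\bigr]=\E\bigl[q_u(r(u))\bigr]
\le\E\Bigl[1+\Delta Z_u+\tfrac13\Delta^2Z_u^2\Bigr]=1+\Delta+\tfrac23\Delta^2 .
\]
For $\Delta\ge2$ this is at most $2\Delta^2\le\Delta^3$.
\end{proof}

\section{Proof of the calculus inequality}\label{sec:inequality}

Lemma~\ref{lem:calculus} is an equality for $p(x)=1/x$. The proof compares a general $p$ with this function.

\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
Fix $t$ and let $g(x)=\dfrac{x\,p(x)}{t\,p(t)}$. Then $g(t)=1$ and $-p'/p=1/x-(\ln g)'$. Integrating by parts and then using $\ln g\le g-1$, we have
\begin{align*}
1-\frac12\int_1^t\sqrt x\;\frac{p'(x)}{p(x)}\,dx
&=\sqrt t-\frac12\int_1^t\sqrt x\,(\ln g)'(x)\,dx\\
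&=\sqrt t+\frac12\ln g(1)+\frac14\int_1^t\frac{\ln g(x)}{\sqrt x}\,dx\\
&\le\sqrt t+\frac{g(1)-1}{2}+\frac14\int_1^t\frac{g(x)-1}{\sqrt x}\,dx\\
&=\frac{\sqrt t}{2}+\frac{1}{2t\,p(t)}\Bigl(1+\frac12\int_1^t\sqrt x\,p(x)\,dx\Bigr).
\end{align*}
After multiplication by $\sqrt t\,p(t)$, the last line becomes
\[
\frac{t\,p(t)}{2}+\frac1{2\sqrt t}\Bigl(1+\frac12\int_1^t\sqrt x\,p(x)\,dx\Bigr)=\Phi_p'(t).\qedhere
\]
\end{proof}

\begin{thebibliography}{DMMR26}

\bibitem[DFK08]{DFK08}
H.~Dehling, S.~R.~Fleurke, and C.~K\"ulske.
Parking on a random tree.
\emph{Journal of Statistical Physics}, 133, 2008. arXiv:0711.4061.

\bibitem[DMM26]{DMM26}
M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c.
A simple average-case analysis of recursive randomized greedy MIS.
In \emph{SOSA}, pages 241--246, 2026. arXiv:2604.01462.

\bibitem[DMMR26]{DMMR26}
M.~Dalirrooyfard, K.~Makarychev, S.~Mitrovi\'c, and S.~Ramachandran.
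Randomized greedy MIS is fast at every node of a tree.
arXiv:2611.10215, 2026.

\bibitem[Gha22]{Gha22}
M.~Ghaffari.
Local computation of maximal independent set.
In \emph{FOCS}, pages 438--449, 2022.

\bibitem[JPW03]{JPW03}
M.~Johansson, L.-E.~Persson, and A.~Wedestig.
Carleman's inequality: history, proofs and some new generalizations.
\emph{Journal of Inequalities in Pure and Applied Mathematics}, 4(3), Article 53, 2003.

\bibitem[KMMS24]{KMMS24}
M.~Krivelevich, T.~M\'esz\'aros, P.~Michaeli, and C.~Shikhelman.
Greedy maximal independent sets via local limits.
\emph{Random Structures \& Algorithms}, 64(4):986--1015, 2024. arXiv:1907.07216.

\bibitem[KMNT20]{KMNT20}
M.~Kapralov, S.~Mitrovi\'c, A.~Norouzi-Fard, and J.~Tardos.
Space efficient approximation to maximum matching size from uniform edge samples.
In \emph{SODA}, pages 1753--1772, 2020. arXiv:1907.05725.

\bibitem[MS26]{MS26}
S.~Mitrovi\'c and W.-H.~Sheu.
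Tight query depth of recursive randomized greedy MIS.
arXiv:2611.29854, 2026.

\bibitem[NO08]{NO08}
H.~N.~Nguyen and K.~Onak.
Constant-time approximation algorithms via local improvements.
In \emph{FOCS}, pages 327--336, 2008.

\bibitem[YYI09]{YYI09}
Y.~Yoshida, M.~Yamamoto, and H.~Ito.
An improved constant-time approximation algorithm for maximum matchings.
In \emph{STOC}, pages 225--234, 2009.

\end{thebibliography}

\appendix
\section{A matching lower bound}\label{app:lower}

This appendix is not needed for Theorem~\ref{thm:main}. The idea of placing copies of an infinite regular tree below a root of smaller degree comes from~\cite{KMNT20}; we add one more layer. The formula for $b_a$ below is also known; see~\cite[Section~2.4]{KMMS24}.

\begin{proposition}
For every $\Delta\ge4$ there are a finite tree $\T$ of maximum degree at most $\Delta$ and a vertex $u$ of $\T$ with $\E_r\bigl[|Q(\T,u,r)|\bigr]\ge(\Delta-2)^2/210$.
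\end{proposition}

\paragraph{Infinite trees.}
Let $\T$ be an infinite tree of maximum degree at most $\Delta$, rooted at $u$. Whatever the rank of $u$, the expected number of downward paths from $u$ with decreasing ranks is at most $\sum_L\Delta^L/L!=e^\Delta$. So the recursion almost surely terminates, the functions $q_v$ are bounded, and the proof of Lemma~\ref{lem:rec} still applies. Also, almost surely the query tree is unchanged if $\T$ is cut off at a sufficiently large depth. Writing $\T^{(h)}$ for the truncation at depth $h$, Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\E_r\bigl[|Q(\T,u,r)|\bigr]\le\liminf_{h\to\infty}\E_r\bigl[|Q(\T^{(h)},u,r)|\bigr].
\end{equation}
In particular, Theorem~\ref{thm:main} holds for infinite trees too.

\begin{proof}[Proof of the proposition]
Let $d\in\{\Delta-2,\Delta-1\}$ be odd, so that $d\ge3$. We now use uniform ranks on $[0,1)$. The proof of Lemma~\ref{lem:rec} did not use the form of $f$, so the lemma holds with $f=1$ and integrals starting at $0$. Write $y=1+(d-1)t$, and note that $y\ge dt$. We build the tree in three layers.

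First, let $a$ be the root of the infinite tree in which every vertex has $d$ children. Then $b_a'=-b_a^{\,d}$ and $q_a'=d\,b_a^{\,d-1}q_a$, with $b_a(0)=q_a(0)=1$. Hence
\[
b_a=y^{-1/(d-1)},\qquad q_a=y^{d/(d-1)}\ge y .
\]

Second, let $w$ have $k=(d-1)/2$ children, each the root of a copy of $\T_a$. Then $p_w=b_a^{\,k}=y^{-1/2}$ and $q_w'=k\,b_a^{\,k-1}q_a\ge k\,y^{1/2}$. Integrating,
\[
q_w\ge1+\frac{y^{3/2}-1}{3}\ge\frac{(dt)^{3/2}}{3},
\qquad
1-b_w\le\int_0^1y^{-1/2}\,dt=\frac{2}{\sqrt d+1}\le\frac2{\sqrt d}.
\]

Third, let $u$ have $\ell=\lceil\sqrt d/4\rceil$ children, each the root of a copy of $\T_w$. Bernoulli's inequality gives $b_w^{\,\ell-1}\ge1-2(\ell-1)/\sqrt d\ge\frac12$, so
\[
q_u'=\ell\,b_w^{\,\ell-1}q_w\ge\frac{d^2\,t^{3/2}}{24}.
\]
Thus $q_u(t)\ge1+d^2t^{5/2}/60$, and the expected size of the query tree is $\int_0^1q_u(t)\,dt\ge1+d^2/210$. All degrees are at most $d+1\le\Delta$. By~\eqref{eq:fatou}, some finite truncation has expected query tree size at least $d^2/210\ge(\Delta-2)^2/210$.
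\end{proof}

\end{document}
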